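# Descent for $n$-stacks without descent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Simpson proved that the Segal $n$-stacks on an arbitrary site form a Segal $(n+1)$-stack. We give a short proof in their setting. On the associated stack, the functor $\underline{\mathrm{Hom}}(*,-)$ is fully faithful because it is so locally, and this forces every object to come from an $n$-stack. The argument takes place in ordinary homotopy categories and uses no descent data, homotopy limits or strictification. The same method gives their descent theorem for left Quillen presheaves, with fewer hypotheses. In that second theorem base change must be understood in the derived sense: we show that the underived statement is false.

**Résumé.** Nous donnons une preuve courte du théorème de Hirschowitz et Simpson selon lequel les $n$-champs de Segal forment un $(n+1)$-champ de Segal. Sur le champ associé, le foncteur $\underline{\mathrm{Hom}}(*,-)$ est pleinement fidèle parce qu'il l'est localement, et cela suffit. La même méthode s'applique aux préfaisceaux de Quillen à gauche. Un contre-exemple montre que le changement de base doit alors être pris au sens dérivé.

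## Contents

**1. Introduction.** The argument for sheaves of sets; statements; earlier work.

**2. Segal $n$-prestacks.** Definitions and their first consequences.

**3. Descent for $n$-stacks.** Proof of the main theorem.

**4. Descent for left Quillen presheaves.** The general criterion; a counterexample.

## 1. Introduction

### Gluing: from sheaves to $n$-stacks

The whole argument can be seen on sheaves of sets. Let $\mathcal X$ be a site and $S(U)$ the category of sheaves on $\mathcal X/U$. The usual proof that $S$ is a stack takes local sheaves with a cocycle, builds a global sheaf, and compares it with the given data.

Here is another proof. Let $j:S\to T$ be the associated stack. Morphisms of sheaves glue, so $j$ is fully faithful. To an object $y$ of $T(U)$ attach the sheaf $\Gamma y=\underline{\mathrm{Hom}}_T(j*,y)$. Then $\Gamma j\cong\mathrm{id}$. The map of sheaves
$$\underline{\mathrm{Hom}}_T(x,y)\longrightarrow\underline{\mathrm{Hom}}(\Gamma x,\Gamma y)$$
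is invertible when $x$ and $y$ come from $S$, which locally they always do. So $\Gamma$ is fully faithful, and $\Gamma j\Gamma y\cong\Gamma y$ gives $j\Gamma y\cong y$.

For $n$-stacks a cocycle becomes an infinite system of homotopies, and the first proof becomes difficult. The second does not change.

### Stacks of stacks

Our main purpose is to prove in this way the theorem that gives [HS] its title.

**Theorem 1.1** ([HS, Théorème 20.1]). *For every site $\mathcal X$ and every $n\ge0$, the Segal $(n+1)$-prestack $nSe\underline{CHAMP}(\mathcal X)$ of Segal $n$-stacks is a Segal $(n+1)$-stack.*

Nothing is assumed about the site, and non-invertible higher morphisms are included. "Stack" has the meaning it has in [HS], which is now called hypercomplete.

### Quillen presheaves

The other descent theorem of [HS], Théorème 19.4, gives conditions under which a presheaf of model categories defines a stack. In §4 we again work inside the associated stack. Limits and direct images keep their universal properties there, since these can be tested locally, and every object is a limit of direct images of its restrictions. Several hypotheses of [HS] turn out to be unnecessary. One of them, base change, needs a correction.

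### What is assumed

From [HS] we take the definitions and the existence of the model structure on prestacks, in terms of which "stack" is defined. We use no other result of that paper. The facts we need about a single Segal $n$-category are listed in §2. Section 4 also uses some elementary $\infty$-category theory, listed there.

### History, related work and techniques

For ordinary stacks the theorem goes back to Grothendieck and Giraud [Gi]. The pattern of our argument is that of Giraud's proof that a gerbe with an object $x$ is a gerbe of torsors: $\underline{\mathrm{Isom}}(x,-)$ is an equivalence because it is one locally.

The closest earlier work is the second, direct, proof in [HS, §20]. **The idea of taking morphisms out of $*$ as the glued object comes from there.** Our contribution is to show that this functor is fully faithful on the associated stack, which removes the need to compare the glued object with a descent datum.

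For $n=0$ the theorem is a form of descent for $\infty$-topoi [HTT, 6.1.3.9]. It has type-theoretic counterparts in [RSS] and [CRS].

Descent by a limit of direct images comes from Deligne and Saint-Donat [SGA4], and is the method of [HS, §19]. The usual modern tool is the Beck–Chevalley criterion [HA, §4.7.5], which descends from [BR]; see [LN] for a recent 2-categorical treatment. Meadows [Me] reworked the case of Quillen presheaves with quasi-categories. For strictification of descent data see [Ha] and its references.

## 2. Segal $n$-prestacks

### Segal $n$-categories

A Segal $0$-precat, or Segal $0$-category, is a simplicial set. For $n\geq1$, a Segal $n$-precat is a simplicial object $A$ in Segal $(n-1)$-precats such that $A_0$ is a set. Write $A(x_0,\dots,x_p)$ for the part of $A_p$ with the given vertices. We call $A$ a Segal $n$-category if these are Segal $(n-1)$-categories and the maps
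$$A(x_0,\dots,x_p)\to A(x_0,x_1)\times\dots\times A(x_{p-1},x_p)$$
are equivalences.

In that case the category $\tau_{\le1}A$ has objects $A_0$ and morphism sets $\tau_{\le0}A(x,y)$. Two objects are *equivalent* if they are isomorphic in it, and $\tau_{\le0}A$ is the set of equivalence classes. For $n=0$ we put $\tau_{\le 0}=\pi_0$.

Segal $n$-precats form a category of presheaves of sets on a countable category. It has a model structure with the following properties [Si2].

- The cofibrations are the monomorphisms, and finite products preserve weak equivalences.
- Fibrant objects are Segal $n$-categories. For a Segal $n$-category $A$ one has $\mathrm{Hom}_{\mathrm{Ho}}(*,A)=\tau_{\le0}A$.
- For $n\ge1$, the weak equivalences between Segal $n$-categories are the fully faithful, essentially surjective maps. A map of precats which is a weak equivalence in each simplicial degree is a weak equivalence.

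### Prestacks and stacks

Let $\mathcal X$ be a small site. An *$n$-prestack* is a presheaf of Segal $n$-precats; we omit the word "Segal". Write $A|_U$ for the restriction to $\mathcal X/U$. For $n\ge1$, two objects $x,y\in A_0(U)$ determine an $(n-1)$-prestack $A(x,y)$ on $\mathcal X/U$.

Let $f:A\to B$ be a map of presheaves of Segal $n$-categories. For $n=0$ it is a *weak equivalence* if it induces isomorphisms on the sheaf $\pi_0$ and on the homotopy sheaves at all local base points. For $n\ge1$ it is a weak equivalence if:

(i) every $A(x,y)\to B(fx,fy)$ is a weak equivalence;

(ii) every object of $B(U)$ becomes equivalent to an object in the image of $f$ on each member of some covering sieve of $U$.

For general prestacks one first replaces the values functorially by Segal $n$-categories. Objectwise equivalences are weak equivalences. With the monomorphisms as cofibrations, this defines a cofibrantly generated model structure [HS, Théorème 3.1].

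A presheaf $A$ of Segal $n$-categories is a *stack* if its fibrant replacement $A\to A'$ is an objectwise equivalence.

**Lemma 2.1.** *Restriction preserves weak equivalences. A map on $\mathcal X/U$ which restricts to a weak equivalence on each member of a covering sieve of $U$ is a weak equivalence.*

*Proof.* The first assertion is immediate. For $n=0$ the second holds because being an isomorphism of sheaves is a local property. For $n\ge1$, condition (i) over $W\to U$ follows by induction, using the sieve pulled back to $W$. Condition (ii) follows from the transitivity axiom of the topology. $\square$

For an $n$-prestack $K$, let $\Upsilon K$ be the $(n+1)$-prestack with two objects $0,1$, with $\Upsilon K(0,1)=K$, and with no other morphisms except identities. A map $\Upsilon K\to A$ sending $0,1$ to $x,y$ is the same as a map $K\to A(x,y)$.

**Lemma 2.2.** *The following functors preserve monomorphisms and weak equivalences:*

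(a) *the constant prestack functor;*

(b) *$K\mapsto K\times L$;*

(c) *the left adjoint of restriction to $\mathcal X/U$, given by $u_!K(V)=\coprod_{g:V\to U}K(V,g)$;*

(d) *$K\mapsto\Upsilon K$.*

*Proof.* All four preserve monomorphisms and objectwise equivalences. This settles (a), and for the others it lets us assume that all values are Segal categories. For $n=0$, (b) and (c) are read off the homotopy sheaves. In the remaining cases (ii) is clear, and for (i) we list the prestacks of morphisms.

In (b) they are the products $K(x,y)\times L(a,b)$, and we use induction.

In (c), take objects $x,y$ in the summands indexed by $g,g':V\to U$. Their prestack of morphisms restricts to $K(x|_W,y|_W)$ on each $W\to V$ equalizing $g$ and $g'$. It is empty at every other $W$, and there the definition of weak equivalence asks nothing.

In (d) they are $K|_V$, $*$ and $\emptyset$. $\square$

**Corollary 2.3.**

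(a) *If $K$ is fibrant, so are $K|_U$, $K(U)$, $\underline{\mathrm{Hom}}(L,K)$ and, for $n\geq1$, $K(x,y)$.*

(b) *A weak equivalence from a stack to a fibrant prestack is an objectwise equivalence. Fibrant prestacks are stacks.*

(c) *If $K$ is fibrant on $\mathcal X/U$, then $\mathrm{Hom}_{\mathrm{Ho}}(*,K)=\tau_{\le0}K(U)$.*

*Proof.* Part (a) follows from Lemma 2.2 by adjunction. Evaluation at $U$ is restriction to $\mathcal X/U$ followed by the right adjoint of the constant functor, and both are right Quillen. This gives (c). It also shows that weak equivalences between fibrant objects are objectwise equivalences. For (b), extend the given map over the fibrant replacement of its source. $\square$

### Passing to homotopy categories

Let $\mathcal H_U$ be the ordinary homotopy category of $n$-prestacks on $\mathcal X/U$. By Lemma 2.2(b) it is cartesian closed. Its products are the ordinary ones, and its internal Hom is $[L,K]=\underline{\mathrm{Hom}}(L,K)$ for $K$ fibrant. The restriction functors $\mathcal H_U\to\mathcal H_V$ preserve this structure, by Corollary 2.3(a). Representing a morphism by a map to a fibrant object, we get from Lemma 2.1:

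> **(L)** A morphism of $\mathcal H_U$ which is invertible on each member of a covering sieve is invertible.

A presheaf $A$ of Segal $(n+1)$-categories gives a category $A_U$ enriched in $\mathcal H_U$, in the ordinary sense. Its objects are the elements of $A_0(U)$ and its Hom objects are the $A(x,y)$. Composition is
$$A(x,y)\times A(y,z)\xleftarrow{\ \sim\ }A(x,y,z)\longrightarrow A(x,z).$$
Associativity and units come from $A_3$ and the degeneracies. The construction is natural in $A$ and commutes with restriction.

The same diagram defines composition in $\tau_{\le1}A(U)$. So if $A$ is fibrant, Corollary 2.3(a) and (c) identify the underlying category of $A_U$ with $\tau_{\le1}A(U)$. In particular:

> **(E)** If $A$ is fibrant, two objects are equivalent in $A(U)$ if and only if they are isomorphic in $A_U$.

## 3. Descent for $n$-stacks

Put $S=nSe\underline{CHAMP}(\mathcal X)$. By definition, the objects of $S(U)$ are the small fibrant $n$-prestacks on $\mathcal X/U$, and
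$$S(E_0,\dots,E_p)=\underline{\mathrm{Hom}}(E_0,E_1)\times\dots\times\underline{\mathrm{Hom}}(E_{p-1},E_p).$$
Thus $S$ is a presheaf of Segal $(n+1)$-categories, and $S_U$ is a full enriched subcategory of $\mathcal H_U$. The word "small" refers to the cardinal bound that makes the objects form a set. We make it precise after the proof.

### Proof of Theorem 1.1

Let $j:S\to T$ be a fibrant replacement and fix $U$. We must show that $S(U)\to T(U)$ is an equivalence.

*Step 1: $j$ is fully faithful.* Each map $S(E,F)\to T(jE,jF)$ is a weak equivalence by (i). Its source and target are fibrant, so it is an objectwise equivalence, by Corollary 2.3. Hence both $S(U)\to T(U)$ and the enriched functor $j:S_U\to T_U$ are fully faithful.

*Step 2: the enriched functor $\Gamma=T(j*,-):T_U\to\mathcal H_U$ is fully faithful.* Its effect on Hom objects is the morphism
$$\Gamma_{x,y}:T(x,y)\longrightarrow[\Gamma x,\Gamma y]$$
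adjoint to composition. Step 1 gives an enriched natural isomorphism
$$E\cong S(*,E)\xrightarrow{\ \sim\ }T(j*,jE)=\Gamma jE. \tag{3.1}$$
So $\Gamma j$ is fully faithful, as is $j$. It follows that $\Gamma_{x,y}$ is invertible whenever $x$ and $y$ are isomorphic to objects in the image of $j$.

By (ii) and (E), any two objects $x,y$ are of this kind on each member of some covering sieve. The formation of $\Gamma_{x,y}$ commutes with restriction. Hence $\Gamma_{x,y}$ is invertible, by (L).

*Step 3: $j$ is essentially surjective.* Let $y\in T_0(U)$. The prestack $\Gamma y$ is fibrant, and by (ii) and (3.1) it is locally isomorphic to objects of $S$. By Lemma 3.1 below, which concerns only cardinalities, it is isomorphic in $\mathcal H_U$ to an object $E$ of $S_U$. Then
$$\Gamma jE\cong E\cong\Gamma y .$$
Step 2 gives $jE\cong y$ in $T_U$. By (E), $jE$ and $y$ are equivalent in $T(U)$. $\square$

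### The size of the glued object

Fix an interval $J$, that is, a cylinder for $*$ among Segal $n$-precats. Choose an uncountable regular cardinal $\kappa$ larger than the sizes of $\mathcal X$ and $J$. Call a prestack *small* if it has fewer than $\kappa$ elements. We require that small prestacks on the sites $\mathcal X/U$ have small fibrant replacements. By the small object argument this holds for $\kappa=(2^\lambda)^+$ with $\lambda$ large enough, and for every large enough inaccessible cardinal. The objects of $S$ take their elements in a fixed set of cardinality $\kappa$.

**Lemma 3.1.** *Let $K$ be fibrant on $\mathcal X/U$. Suppose that for each $V$ in a covering sieve, $K|_V$ is isomorphic in $\mathcal H_V$ to a small fibrant prestack $P_V$. Then $K$ is isomorphic in $\mathcal H_U$ to a small fibrant prestack.*

*Proof.* Choose inverse homotopy equivalences $f_V:P_V\to K|_V$ and $g_V:K|_V\to P_V$, and a homotopy $h_V:K|_V\times J\to K|_V$ from the identity to $f_Vg_V$. Let $K'\subset K$ be the smallest subprestack which contains the images of all the $f_V$ and satisfies $h_V(K'|_V\times J)\subset K'|_V$ for all $V$. It is reached in countably many small steps, so it is small.

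Each $f_V:P_V\to K'|_V$ is still a homotopy equivalence, so each $K'|_V\to K|_V$ is a weak equivalence. By Lemma 2.1, so is $K'\to K$. Take a small fibrant replacement of $K'$. $\square$

### Comparison with earlier proofs

The first proof in [HS] goes through the strictification theorems of its §18 and needs hypotheses on the site. The second starts from a descent datum $f$ and forms $E=\underline{\mathrm{Hom}}(*,f)$. It builds a coherent morphism from $E$ to $f$ by an extension theorem of [Si1], and makes it coherently invertible by a localization theorem of [Si1]. It concludes by characterizing stacks through effectivity of descent data. Step 2 replaces all three of these stages.

The route through $\infty$-topoi uses the descent theorem [HTT, 6.1.3.9] and the comparison of strict with homotopy coherent presheaves. For $n>0$ it also needs a passage to higher category objects. None of this enters above. Homotopy categories suffice because we only have to produce one object and one isomorphism.

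## 4. Descent for left Quillen presheaves

A *left Quillen presheaf* $\mathbf M$ is a presheaf of model categories whose restriction functors are left Quillen. The model categories are assumed to have small limits and colimits and functorial factorizations. Dwyer–Kan localization of the subcategories of cofibrant objects gives a $1$-prestack $F=L(\mathbf M)$.

We treat Segal $1$-categories as $\infty$-categories, through the functorial comparisons surveyed in [Be]. Limits now mean homotopy limits. We use the Yoneda lemma and the following standard facts.

- A Quillen adjunction induces an adjunction between the localizations, given by the derived functors [MG]. So for $u:U\to X$ the restriction $u^*:F(X)\to F(U)$ has a right adjoint $u_*$.
- An $\infty$-category with small products and pullbacks has all small limits [HTT, 4.4.2.6].
- A right adjoint functor is cofinal, so composing a presheaf with it does not change the limit [HTT, §4.1].
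- A fibrant simplicial presheaf $K$ satisfies $K(X)\simeq\lim_{V\in R}K(V)$ for every covering sieve $R$ of $X$ (see [DHI]).

We keep the numbers that the hypotheses have in [HS, Théorème 19.4].

**Theorem 4.1.** *Let $\mathcal X$ be a site with fibre products, let $\mathbf M$ be a left Quillen presheaf on it, and put $F=L(\mathbf M)$. Assume:*

(3) *for $u:U\to X$ and $v:V\to X$, with projections $p:U\times_XV\to U$ and $q:U\times_XV\to V$, the base change map $v^*u_*\to q_*p^*$ of functors $F(U)\to F(V)$ is an equivalence;*

(4) *the restriction functors of $F$ preserve small limits;*

(5) *the simplicial presheaves $F(x,y)$ are stacks.*

*Then $F$ is a stack.*

Hypotheses (1) and (2) of [HS] are not needed. Neither are disjoint sums in $\mathcal X$, cofibrancy of all objects, or model structures on categories of sections. The reading of (3) is discussed after the proof.

*Proof.* First, each $F(X)$ has small limits. Indeed, mapping spaces into fibrant objects are computed by $\mathrm{Hom}(a^\bullet,-)$, where $a^\bullet$ is a cosimplicial resolution [DK]. This functor preserves ordinary limits and sends fibrations to Kan fibrations. So products of fibrant objects, and pullbacks of fibrations between fibrant objects, are products and pullbacks in $F(X)$. Every family or cospan in $F(X)$ is equivalent to one of this form.

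Let $F\to G$ be a fibrant replacement, formed in a larger universe. By (5) and Corollary 2.3, each $F(X)\to G(X)$ is fully faithful. We identify $F(X)$ with its essential image, and must show that this is all of $G(X)$.

For $w\in G(X)$, let $R_w$ be the sieve of those $v:V\to X$ with $v^*w\in F(V)$. It is covering, by (ii). Since the $G(w,y)$ are fibrant, every covering sieve $R$ gives an equivalence
$$\mathrm{Map}(w,y)\simeq\lim_{v\in R}\mathrm{Map}(v^*w,v^*y), \tag{4.1}$$
natural in $w,y\in G(X)$.

*Step 1: the inclusion $F(X)\subset G(X)$ preserves small limits.* Let $z=\lim_i z_i$ in $F(X)$ and let $w\in G(X)$. By (4), and (4.1) with $R=R_w$,
$$\mathrm{Map}(w,z)\simeq\lim_{v}\mathrm{Map}(v^*w,v^*z)\simeq\lim_v\lim_i\mathrm{Map}(v^*w,v^*z_i)\simeq\lim_i\mathrm{Map}(w,z_i).$$

*Step 2: for $u:U\to X$ and $z\in F(U)$, the object $u_*z$ represents $\mathrm{Map}(u^*-,z)$ on all of $G(X)$.* Let $\epsilon:u^*u_*z\to z$ be the counit and let $w\in G(X)$. In the notation of (3), applying $q^*$ and composing with $p^*\epsilon$ gives a map
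$$\theta_v:\mathrm{Map}(v^*w,v^*u_*z)\longrightarrow\mathrm{Map}(p^*u^*w,p^*z),$$
natural in $v$ and $w$. We must show that $\theta_{\mathrm{id}}$ is an equivalence.

For $v\in R_w$, the adjunction $(q^*,q_*)$ of $F$ identifies $\theta_v$ with composition with the base change map $v^*u_*z\to q_*p^*z$. So $\theta_v$ is an equivalence, by (3).

Moreover $\theta_{\mathrm{id}}=\lim_{v\in R_w}\theta_v$. On sources this is (4.1). On targets it is (4.1) for the covering sieve $u^*R_w$ of $U$, because the functor $R_w\to u^*R_w$, $V\mapsto U\times_XV$, is right adjoint to the forgetful functor and hence cofinal. This proves Step 2.

*Step 3: every $y\in G(X)$ lies in $F(X)$.* Consider the presheaves of spaces on $G(X)$ which are representable by objects of $F(X)$. By Step 1 and the Yoneda lemma, this class is closed under small limits. By Step 2 it contains $\mathrm{Map}(u^*-,u^*y)$ for every $u\in R_y$. By (4.1) it therefore contains $\mathrm{Map}(-,y)$. $\square$

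### Base change must be derived

In [HS] all objects are cofibrant, and (3) is printed with the underived direct images. If the restriction functors preserve fibrant objects, the printed condition implies ours, as one sees by evaluating it on a fibrant object. This is the case in both applications in [HS], to stacks and to complexes. The proof there relies on such a property when it takes the section $p_2^*\sigma$ to be fibrant. Without it the statement fails.

**Counterexample 4.2.** *There is a left Quillen presheaf satisfying all the hypotheses of [HS, Théorème 19.4], with (3) read underived, whose localization is not a stack.*

*Proof.* Let $c$ be a join-preserving map from a complete lattice to another. Its source has a model structure in which every arrow is a cofibration and the weak equivalences are the arrows inverted by $c$. The nontrivial factorization of $a\le b$ goes through the largest $a'\in[a,b]$ with $ca'=ca$. This structure is cofibrantly generated because the lattice is small.

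Let $P$ be the poset with four elements $W<Y,Z<X$, where $Y$ and $Z$ are incomparable. Let $\mathcal X$ be the category of formal finite sums of elements of $P$. Give it the topology generated by the sum decompositions and the covering $\{Y,Z\}$ of $X$. It has fibre products and compatible finite sums.

Let $C=\{0<1<2\}$, and define monotone surjections from $C$ onto chains as follows:

| $a$ | $c_Xa$ | $c_Ya$ | $c_Za$ | $c_Wa$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0 |
| 1 | 1 | 0 | 1 | 0 |
| 2 | 2 | 1 | 1 | 0 |

For $t\in P$, let $\mathbf M(t)$ be $C$ with the model structure given by $c_t$. Take identity functors as restrictions, and extend $\mathbf M$ to sums by taking products. This is a left Quillen presheaf with all objects cofibrant. We check the hypotheses of [HS].

- Categories of sections are again complete lattices. The first paragraph gives them the model structures with objectwise cofibrations and weak equivalences required in (0).
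- On underlying categories, restriction only reindexes finite families in $C$. So the counit for sums in (2) and the underived base change map in (3) are isomorphisms.
- Each $c_t$ has a fully faithful right adjoint, so $L(\mathbf M)(t)\simeq c_t(C)$. Monotone surjections of finite chains preserve limits, which gives (4).
- The map $(c_Y,c_Z):C\to\{0,1\}^2$ is an order embedding. So weak equivalences are detected on coverings, which is (1). For the same reason the presheaves of morphisms are sheaves of sets, which gives (5).

However, $L(\mathbf M)(W)$ is a point. So $(1,0)\in c_Y(C)\times c_Z(C)$ is a descent datum, and the table shows that it is not effective. $\square$

### Comparison with cohomological and monadic descent

The proof in [HS] reduces to a covering by one object, strictifies a descent datum over its Čech nerve, and checks a counit by a bisimplicial argument. The proof through [HA, §4.7.5] identifies descent data with coalgebras and applies the Barr–Beck–Lurie theorem. Both then need a criterion leading from effectivity for coverings back to the definition of a stack.

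In the proof above, the object to be descended already exists in $G(X)$. The only descent used is (4.1), for mapping spaces.
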